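\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cim}{C^{\infty}(M)}
\newcommand{\ghm}{\Gamma_{hol}(M,L^{m})}
\newcommand{\Lpm}{\mathrm{L}^2(M,L^m)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Berezin-Toeplitz star product]
{The Berezin-Toeplitz star product of compact K\"ahler manifolds
by polynomials in the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Schlichenmaier's theorem that on a compact
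quantizable K\"ahler manifold the product of two Berezin-Toeplitz
operators has a complete asymptotic expansion which defines a star
product. The projector between the two factors is replaced by an explicit
polynomial in the Kodaira Laplacian, and the expansion is then obtained
by integration by parts. No microlocal analysis, Bergman kernel
asymptotics or Fedosov connections are used. Locality and separation of
variables can be read off from the construction.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

A compact quantizable K\"ahler manifold can be quantized by operators,
following Berezin \cite{Bere}, or by a formal deformation of its algebra
of functions, following Bayen, Flato, Fronsdal, Lichnerowicz and
Sternheimer \cite{BFFLS}. Schlichenmaier \cite{Schl}, building on his
work with Bordemann and Meinrenken \cite{BMS}, proved that the first
procedure yields the second. As the level $m$ tends to infinity, the
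product $T_f^{(m)}T_g^{(m)}$ of two Toeplitz operators has an expansion
in Toeplitz operators, and its coefficients form a star product. See
also Guillemin \cite{Gui}.

These proofs rest on the theory of Toeplitz structures of Boutet de
Monvel and Guillemin \cite{BG}. Later proofs, by Charles
\cite{Ch03,Ch16} and by Ma and Marinescu \cite{MMbook,MM08}, have two
stages. One first needs the complete expansion of the Bergman kernel near
the diagonal, for which Berman, Berndtsson and Sj\"ostrand \cite{BBS}
found a direct argument. One then develops a calculus in which such
kernels can be composed and the result recognized as a Toeplitz operator.
The recent work \cite{ILMM} also proceeds in this way.

The present proof needs neither stage. Let $\Pi$ be the projector onto
the holomorphic sections at level $m$, and let $B$ be the Kodaira
Laplacian divided by $m$. The only obstacle to computing
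$T_f^{(m)}T_g^{(m)}=\Pi f\,\Pi\, g\Pi$ by integration by parts is the
projector in the middle. We show that
\begin{equation}\label{E:idea}
\Pi\,g\,\Pi=p_N(B)\,g\,\Pi+O(m^{-N/2}),\qquad
p_N(x):=\prod_{l=1}^{N-1}\Big(1-\frac xl\Big)^{N-l}.
\end{equation}
So this projector may be replaced by a differential operator. The
polynomials $p_N$ are the same for all manifolds, and \eqref{E:idea}
comes from one commutator identity and the Leibniz rule. The only
analytic result taken from the literature is the spectral theorem for
elliptic operators on compact manifolds. In particular, nothing from
\cite{BMS} or \cite{Schl} is assumed.

The closest earlier work is that of Chan, Leung, Li and Yau \cite{CLLY}.
They prove that $T_g^{(m)}$ is asymptotic to a series of differential
operators, which is a statement of the same kind as \eqref{E:idea}. The
plan of correcting $g\cdot s$ by terms orthogonal to the holomorphic
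sections, bounding the derivatives of holomorphic sections, and
concluding by an $\mathrm L^2$-estimate for $\overline\partial$ is found
there. Their operators are built from Fedosov connections on the Weyl and
Bargmann-Fock bundles, and the orthogonality is a separate theorem. Here
the polynomial $p_N$ takes the place of that construction, and the
orthogonality is the equation $p_N(0)=1$. In complex dimension one an
expansion of the Bergman projector in differential operators was proposed
by Cornalba and Taylor \cite{CT}. Adachi, Ishiki and Kanno \cite{AIK}
compute the product to second order from the inverse of the Dirac
operator. They appeal to the Bergman kernel for the existence of an
expansion in integer powers.

The auxiliary tools are well known, and are proved here only to make the
article self-contained. The integration by parts goes back to Tuynman
\cite{Tuy} and is iterated in \cite[Section 4]{And}. The spectral gap is
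a form of the Bochner-Kodaira-H\"ormander estimate, see
\cite[Section 1.5]{MMbook}. Peak sections are used as by Tian
\cite{Tian}. Creation and annihilation operators are standard for the
flat model \cite[Section 4.1]{MMbook}, and the roots of $p_N$ are the
higher Landau levels, studied on compact manifolds in \cite{ChLL,Kor}.
Uniqueness and associativity are deduced by the principle used in
\cite{Schl}, in the short form given by Hawkins \cite[Section 2]{Haw}.
What we believe to be new is \eqref{E:idea}, its proof, and the resulting
proof of the theorem.

Section~\ref{S:set} fixes the notation and states the theorem.
Section~\ref{S:ladder} contains three lemmas and the proof of
\eqref{E:idea}. The theorem is deduced in Section~\ref{S:proof}. Some
further consequences, which are not needed for the proof, are collected
in Section~\ref{S:prop}.

\section{The Set-Up and the Main Result}\label{S:set}

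We keep the conventions of \cite{Schl}. Throughout, $(M,\omega)$ is a
compact K\"ahler manifold of complex dimension $n$, and $\Cim$ consists
of the smooth complex valued functions. Hamiltonian vector fields and the
Poisson bracket are given by
\[
\omega(X_f,\cdot)=df,\qquad \{f,g\}=\omega(X_f,X_g).
\]
We assume that $M$ carries a \emph{quantum line bundle} $(L,h,\nabla)$.
This is a holomorphic Hermitian line bundle whose Chern connection
$\nabla$ has curvature $-\ii\omega$. It need not be very ample. On the
sections of $L^m$, $m\ge1$, the induced connection satisfies
\begin{equation}\label{E:curv}
[\nabla_X,\nabla_Y]=\nabla_{[X,Y]}-\ii\, m\,\omega(X,Y).
\end{equation}
Integrating the induced metric against $\Omega=\omega^n/n!$ gives the
scalar product of $\Lpm$. Let $\Pi^{(m)}$ be the orthogonal projector
onto the finite-dimensional subspace $\ghm$ of holomorphic sections.

\begin{definition}
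The \emph{Toeplitz operator} of $f\in\Cim$ at level $m$ is
\[
T_f^{(m)}:\ghm\to\ghm,\qquad s\mapsto\Pi^{(m)}(fs).
\]
\end{definition}

Its operator norm is at most the sup-norm $\|f\|_\infty$.

By a \emph{star product} we mean an associative $\C[[\nu]]$-bilinear
product on $\Cim[[\nu]]$ given on functions by
$f\star g=\sum_{j\ge0}\nu^jC_j(f,g)$, where the
$C_j:\Cim\times\Cim\to\Cim$ are bilinear and
\begin{equation}\label{E:star}
C_0(f,g)=fg,\qquad C_1(f,g)-C_1(g,f)=-\ii\{f,g\}.
\end{equation}

\begin{theorem}[Schlichenmaier]\label{T:star}
There is exactly one star product $f\star g=\sum_{j\ge0}\nu^jC_j(f,g)$
with the following property. For all $f,g\in\Cim$ and all $N\ge0$ there
is a constant $K_N(f,g)$ such that for all $m\ge1$
\begin{equation}\label{E:sass}
\Big\|T_f^{(m)}T_g^{(m)}-\sum_{0\le j<N}m^{-j}\,T^{(m)}_{C_j(f,g)}\Big\|
\le K_N(f,g)\,m^{-N}.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.2]{Schl}. The estimate is printed there with an
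equality sign, but the upper bound is what is meant and proved.

From now on the superscript $(m)$ is dropped, and every operator is a
family indexed by $m$. Functions and vector fields never depend on $m$. A
function also stands for multiplication by it, and $T_f$ is identified
with $\Pi f\Pi$. For a family $S$ of bounded operators, $S=O(m^{-k})$
means that $m^k\|S\|$ is bounded for $m\ge1$. It suffices to check this
for large $m$.

We will use the following fact \cite[Theorem III.5.8]{LM}. \emph{For a
formally self-adjoint elliptic differential operator of positive order on
a Hermitian vector bundle over a compact manifold, the space of
$\mathrm L^2$-sections has an orthonormal basis of smooth eigensections.}

\section{Ladder Structure}\label{S:ladder}

\subsection{The commutation relations}
On vectors of type $(1,0)$ we have the Hermitian product
$(Z,W):=-\ii\,\omega(Z,\overline W)$. Choose smooth vector fields
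$Z_1,\dots,Z_d$ of type $(1,0)$ on $M$ such that for every $Z$ of type
$(1,0)$
\begin{equation}\label{E:frame}
Z=\sum_a(Z,Z_a)\,Z_a,\qquad\text{and hence}\qquad
\Zb=\sum_a(Z_a,Z)\,\Zb_a.
\end{equation}
To obtain them, multiply finitely many local orthonormal frames by real
cut-off functions whose squares add up to $1$. On smooth sections of
$L^m$ consider
\[
A_a:=\nabla_{\Zb_a},\qquad A_a^*=-\nabla_{Z_a}-\dive Z_a,\qquad
\Box:=\sum_aA_a^*A_a,\qquad B:=\frac1m\,\Box .
\]
The divergence is taken with respect to $\Omega$, and $A_a^*$ is the
formal adjoint of $A_a$ by Stokes' theorem. The operator $\Box$ is the
Kodaira Laplacian $\overline\partial^*\overline\partial$. It is elliptic
and non-negative, and its kernel is $\ghm$. We have
\begin{equation}\label{E:kill}
A_a\Pi=0,\qquad \Pi A_a^*=0,\qquad B\,\Pi=\Pi B=0 .
\end{equation}

Call the $A_a$ and $A_a^*$ \emph{letters}. A \emph{word} is a finite
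product, in any order, of functions, letters and factors $m$. Its
\emph{weight} is found by counting $0$ for each function, $1$ for each
letter and $2$ for each factor $m$. Let $\D_r$ be the space of finite
sums of words of weight at most $r$. Then $\D_r\D_s\subset\D_{r+s}$, and
$\D_r$ is closed under taking adjoints. By \eqref{E:frame},
$\nabla_X\in\D_1$ for every complex vector field $X$.

For $\varphi\in\Cim$ the Leibniz rule gives
\begin{equation}\label{E:com1}
[A_a,\varphi]=\Zb_a\varphi,\qquad [\varphi,A_a^*]=Z_a\varphi .
\end{equation}
From \eqref{E:curv} we get, with suitable functions $\varphi_{ba}^c$,
\begin{equation}\label{E:com2}
[A_b,A_a^*]\in m\,(Z_a,Z_b)+\D_1,\qquad
[A_b,A_a]=\sum_c\varphi_{ba}^c\,A_c .
\end{equation}
The second relation holds because $\omega(\Zb_b,\Zb_a)=0$ and
$[\Zb_b,\Zb_a]$ is of type $(0,1)$. Insert \eqref{E:com2} into
$[A_b,\Box]=\sum_a\big([A_b,A_a^*]A_a+A_a^*[A_b,A_a]\big)$. Since
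$\sum_a(Z_a,Z_b)A_a=A_b$ by \eqref{E:frame}, the result is the basic
identity
\begin{equation}\label{E:basic}
[A_b,\Box]=m\,A_b+\sum_aP_{ba}A_a\qquad\text{with }P_{ba}\in\D_1 .
\end{equation}
Its adjoint and \eqref{E:com1} give, respectively,
\begin{equation}\label{E:ladder}
[\Box,A_b^*]\in m\,A_b^*+\D_2,\qquad [\Box,\varphi]\in\D_1 .
\end{equation}

\subsection{Three lemmas}

\begin{lemma}[Normal ordering]\label{L:normal}
Let $w\in\D_r$.

\noindent
{\rm(a)} The operator $w$ is a finite sum of words
\begin{equation}\label{E:word}
m^j\,A_{a_1}^*\cdots A_{a_l}^*\;\varphi\;A_{b_1}\cdots A_{b_k},
\qquad 2j+l+k\le r .
\end{equation}
{\rm(b)} There are bilinear maps $E_j:\Cim\times\Cim\to\Cim$, independent
of $m$, such that
$\Pi f\,w\,g\Pi=\sum_{0\le j\le r/2}m^j\,T_{E_j(f,g)}$.

\noindent
{\rm(c)} We have $w\Pi=O(m^{r/2})$.
\end{lemma}

\begin{proof}
Exchange a letter with an adjacent function, or some $A_b$ with an
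adjacent $A_a^*$. By \eqref{E:com1} and \eqref{E:com2}, this changes a
word by a sum of words with fewer letters and no larger weight. So (a)
follows by induction on the number of letters.

By \eqref{E:kill} and \eqref{E:com1} we have $\Pi fA_a^*=\Pi\,(Z_af)$ and
$A_b\,g\Pi=(\Zb_bg)\,\Pi$. Hence, if $w$ is the word \eqref{E:word},
\begin{equation}\label{E:parts}
\Pi f\,w\,g\Pi=m^j\,T_{E(f,g)},\qquad
E(f,g)=\varphi\cdot(Z_{a_l}\cdots Z_{a_1}f)\cdot
(\Zb_{b_1}\cdots\Zb_{b_k}g).
\end{equation}
This proves (b). Applying (b) to $w^*w\in\D_{2r}$ with $f=g=1$ gives
$\|w\Pi\|^2=\|\Pi w^*w\Pi\|=O(m^r)$, which is (c).
\end{proof}

\begin{lemma}[Spectral gap]\label{L:gap}
For all large $m$ the nonzero eigenvalues of $B$ are at least $1/2$.
Hence for these $m$, every smooth section $u$ of $L^m$ and every $N\ge1$,
\begin{equation}\label{E:gap}
\|(1-\Pi)u\|^2\le2\,\skp u{Bu},\qquad
\|(1-\Pi)u\|\le2^N\|B^Nu\| .
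\end{equation}
\end{lemma}

\begin{proof}
For a smooth section $u$ define $\alpha,\beta\ge0$ by
\[
\alpha^2=\sum_b\|A_bu\|^2=\skp u{\Box u},\qquad
\beta^2=\sum_{a,b}\|A_aA_bu\|^2=\sum_b\skp{A_bu}{\Box A_bu}.
\]
By \eqref{E:basic},
\[
\|\Box u\|^2=\sum_b\skp{A_bu}{A_b\Box u}
=\beta^2+m\,\alpha^2+\sum_{a,b}\skp{A_bu}{P_{ba}A_au}.
\]
Each $P_{ba}$ is a sum of terms $\varphi$, $\varphi A_c$ and
$A_c^*\varphi$. In terms of the third kind move $A_c^*$ to the other side
of the scalar product. The Cauchy-Schwarz inequality then bounds the
absolute value of the last sum by $K(\alpha^2+\alpha\beta)$, with $K$
independent of $m$ and $u$. Since
$\beta^2-K\alpha\beta\ge-K^2\alpha^2/4$, we obtain
\[
\|\Box u\|^2\ge\big(m-K-K^2/4\big)\,\skp u{\Box u}.
\]
So every nonzero eigenvalue of $\Box$ is at least $m-K-K^2/4$, which
exceeds $m/2$ for large $m$. Expanding $u$ in eigensections gives
\eqref{E:gap}.
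\end{proof}

\begin{lemma}[Comparison of coefficients]\label{L:comp}
For every $f\in\Cim$ we have $\lim_{m\to\infty}\|T_f\|=\|f\|_\infty$.
Consequently, if $f_0,\dots,f_{N-1}\in\Cim$ satisfy
\[
\Big\|\sum_{j<N}m^{-j}\,T_{f_j}\Big\|=o(m^{1-N}),
\]
then $f_0=\dots=f_{N-1}=0$.
\end{lemma}

\begin{proof}
Fix $x\in M$, holomorphic coordinates $z$ centred at $x$, and a local
holomorphic frame $s_0$ of $L$. By Taylor's formula,
\[
-\log|s_0|^2=2\operatorname{Re}q(z)+H(z)+O(|z|^3)
\]
with a holomorphic polynomial $q$ and a Hermitian form $H$. The curvature
condition reads $-\ii\,\partial\overline\partial\log|s_0|^2=\omega$, so
$H$ is positive definite. Hence for the frame $s=e^qs_0$ the function
$|s|$ has the strict local maximum $1$ at $x$. Choose a cut-off function
$\chi$, equal to $1$ near $x$, such that $|s|<1$ on
$\supp\chi\setminus\{x\}$. Put $u_m=\chi s^m/\|\chi s^m\|$.

For each $0<\theta<1$ we have $|s|\ge\theta$ near $x$, and so
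$\|\chi s^m\|\ge c_\theta\theta^m$ with $c_\theta>0$. Therefore
$|s|^m/\|\chi s^m\|\to0$ uniformly on compact subsets of
$\supp\chi\setminus\{x\}$. It follows that $\|(f-f(x))u_m\|\to0$. It also
follows that $\|A_au_m\|\to0$, because $A_a(\chi s^m)=(\Zb_a\chi)s^m$
vanishes near $x$. The first inequality in \eqref{E:gap} now gives
$\|u_m-\Pi u_m\|\to0$. Thus $\|\Pi f\Pi u_m-f(x)u_m\|\to0$, and
$\liminf\|T_f\|\ge|f(x)|$. As $x$ is arbitrary and
$\|T_f\|\le\|f\|_\infty$, the first claim follows.

For the second claim, suppose that $f_j$ is the first nonzero function.
Multiplying by $m^j$ gives $\|T_{f_j}\|\to0$, a contradiction.
\end{proof}

\subsection{The projector as a polynomial}
Let $p_N$ be as in \eqref{E:idea}, so that $p_1=1$ and $p_2=1-x$. Since
$p_N(0)=1$ and $\Pi B=0$, we have $\Pi\,p_N(B)=\Pi$. The error in
\eqref{E:idea} can therefore be written as
\begin{equation}\label{E:R}
R_N(g):=p_N(B)\,g\Pi-\Pi g\Pi=(1-\Pi)\,p_N(B)\,g\Pi .
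\end{equation}

\begin{proposition}\label{P:poly}
For all $g\in\Cim$ and $N\ge1$ we have $R_N(g)=O(m^{-N/2})$.
\end{proposition}

\begin{proof}
For $k\ge0$ let $V_k$ be the space of finite sums of operators
$m^{-r}w\Pi$ with $r\ge k$ and $w\in\D_r$. By Lemma~\ref{L:normal}(c),
every element of $V_k$ is $O(m^{-k/2})$. By Lemma~\ref{L:normal}(a) and
$A_b\Pi=0$, the space $V_k$ is spanned by the operators
\[
v=m^{-r}w\Pi,\qquad w=m^jA_{a_1}^*\cdots A_{a_l}^*\,\varphi,
\qquad r\ge k,\quad 2j+l\le r .
\]
Commute $\Box$ with the factors of $w$ one at a time. By
\eqref{E:ladder}, each of the $l$ letters contributes $m\,w$, and all
remaining terms have weight at most $r+1$. That is,
$[\Box,w]-l\,m\,w\in\D_{r+1}$. As $\Box\,\Pi=0$, this gives
\begin{equation}\label{E:step}
(B-l)\,v=m^{-r-1}\big([\Box,w]-l\,m\,w\big)\Pi\ \in\ V_{r+1}.
\end{equation}
In particular $B$ maps every $V_k$ into itself. Moreover,
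\[
q_k(B)\,V_k\subset V_{k+1}\qquad\text{for}\quad
q_k(x):=x(x-1)\cdots(x-k).
\]
Indeed, if $r>k$ then $v$ already lies in $V_{k+1}$. If $r=k$ then
$l\le k$, so $x-l$ divides $q_k$ and \eqref{E:step} applies.

Now $g\Pi\in V_0$, and $q_0q_1\cdots q_{N-1}$ is a nonzero constant
multiple of $x^Np_N(x)$. Hence $B^Np_N(B)\,g\Pi\in V_N$. By \eqref{E:R}
and the second inequality in \eqref{E:gap}, for large $m$
\[
\|R_N(g)\|\le2^N\,\|B^Np_N(B)\,g\Pi\|=O(m^{-N/2}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:star}}\label{S:proof}

\subsection{The definition of the $C_j$}
By \eqref{E:R} we have $R_1(\overline f)^*=\Pi f(1-\Pi)$ and
$(1-\Pi)R_N(g)=R_N(g)$. So Proposition~\ref{P:poly} gives, for $N\ge1$,
\begin{equation}\label{E:prod}
\Pi f\,p_N(B)\,g\Pi-T_fT_g=R_1(\overline f)^*R_N(g)
=O\big(m^{-(N+1)/2}\big).
\end{equation}
We use this with $2N-1$ in place of $N$. Since $B^k=m^{-k}\Box^k$ and
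$\Box^k\in\D_{2k}$, Lemma~\ref{L:normal}(b) shows that
\begin{equation}\label{E:CN}
\Pi f\,p_{2N-1}(B)\,g\Pi=\sum_{j\ge0}m^{-j}\,T_{C_j^N(f,g)} .
\end{equation}
The sum is finite, and the maps $C_j^N$ are bilinear and independent of
$m$. The terms with $j\ge N$ are $O(m^{-N})$. Therefore
\[
T_fT_g=\sum_{j<N}m^{-j}\,T_{C_j^N(f,g)}+O(m^{-N}).
\]
By Lemma~\ref{L:comp}, the map $C_j^N$ is the same for all $N>j$. Call it
$C_j$. Then \eqref{E:sass} holds for every $N\ge1$. For $N=0$ it is
trivial.

\subsection{The Poisson structure}
Take $N=2$ in \eqref{E:prod} and evaluate $\Pi f(1-B)g\Pi$ by
\eqref{E:parts}. This gives
\[
T_fT_g=T_{fg}-\frac1m\sum_aT_{(Z_af)(\Zb_ag)}+O(m^{-3/2}).
\]
By Lemma~\ref{L:comp},
\begin{equation}\label{E:C1}
C_0(f,g)=fg,\qquad C_1(f,g)=-\sum_a(Z_af)(\Zb_ag).
\end{equation}
The vector field $X=\ii\sum_a\big((Z_ag)\Zb_a-(\Zb_ag)Z_a\big)$ satisfies
$\omega(X,Z)=Zg$ and $\omega(X,\Zb)=\Zb g$ for all $Z$ of type $(1,0)$,
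by \eqref{E:frame}. Hence $X=X_g$, and
\[
\{f,g\}=X_gf=\ii\,\big(C_1(f,g)-C_1(g,f)\big).
\]
So both conditions in \eqref{E:star} hold.

\subsection{The uniqueness}
If maps $\tilde C_j$ also satisfy \eqref{E:sass}, then
\[
\sum_{j<N}m^{-j}\,T_{C_j(f,g)-\tilde C_j(f,g)}=O(m^{-N})
\]
for every $N$. Lemma~\ref{L:comp} gives $\tilde C_j=C_j$ for all $j$.

\subsection{The associativity}
Let $f,g,h\in\Cim$. Toeplitz operators are bounded uniformly in $m$, so
two applications of \eqref{E:sass} give each of
\begin{align*}
(T_fT_g)T_h&=\sum_{k<N}m^{-k}\sum_{j+l=k}T_{C_l(C_j(f,g),h)}+O(m^{-N}),\\
T_f(T_gT_h)&=\sum_{k<N}m^{-k}\sum_{j+l=k}T_{C_l(f,C_j(g,h))}+O(m^{-N}).
\end{align*}
The left hand sides are equal. By Lemma~\ref{L:comp}, for every $k$
\[
\sum_{j+l=k}C_l(C_j(f,g),h)=\sum_{j+l=k}C_l(f,C_j(g,h)).
\]
This says that $(f\star g)\star h=f\star(g\star h)$, and the theorem is
proved. \qed

\section{Additional Properties}\label{S:prop}

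\subsection{Unit and parity}
These two properties were established in \cite{Schl}.

\begin{proposition}\label{P:unit}
We have $1\star g=g\star1=g$. With $\overline\nu=\nu$, we also have
$\overline{f\star g}=\overline g\star\overline f$.
\end{proposition}

\begin{proof}
Expand the identities $T_1T_g=T_gT_1=T_g$ and
$(T_fT_g)^*=T_{\overline g}\,T_{\overline f}$ by \eqref{E:sass}, and
apply Lemma~\ref{L:comp}.
\end{proof}

\subsection{Locality and separation of variables}
The next statement was left as a conjecture in \cite{Schl}. It was proved
by Karabegov and Schlichenmaier \cite{KS} by means of the Bergman kernel.

\begin{proposition}
The $C_j$ are bidifferential operators. If $f$ is antiholomorphic or $g$
is holomorphic on an open set $U$, then $f\star g=fg$ on $U$.
\end{proposition}

\begin{proof}
By \eqref{E:CN}, each $C_j$ is a finite sum of bidifferential operators
$E$ as in \eqref{E:parts}. If $g$ is holomorphic on $U$, only those with
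$k=0$ contribute there. So for $j\ge1$ we have $C_j(f,g)=C_j(f,1)\,g=0$
on $U$, by Proposition~\ref{P:unit}. The argument for $f$ is the same,
with $l=0$.
\end{proof}

\subsection{Examples}
On a Riemann surface write locally
$\omega=\ii\rho\,dz\wedge d\overline z$ and $Z_a=\zeta_a\,\partial_z$.
Then \eqref{E:frame} says that $\sum_a|\zeta_a|^2=1/\rho$, and
\eqref{E:C1} becomes
\[
C_1(f,g)=-\frac1\rho\,\frac{\partial f}{\partial z}\,
\frac{\partial g}{\partial\overline z}.
\]
The sphere has $\rho=(1+z\overline z)^{-2}$, and quotients of the unit
disc have $\rho=2(1-z\overline z)^{-2}$. In both cases we recover the
formulas given in \cite[Section 5.5]{Schl}.

\end{document}
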